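\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{mathptmx,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Capa}{\mathrm{Cap}_\Omega}
\newcommand{\pc}{\preceq_{\mathrm{Cap}}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{A short proof of the comparison principle for Monge-Amp\`ere measures on pluripolar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do and Pham proved that the mass of a mixed Monge-Amp\`ere product on a pluripolar set is monotone with respect to the comparison of singularities in capacity. We give a short local proof of this theorem. It treats mixed products directly, and uses only the Bedford-Taylor theory of bounded functions and the convergence theorem that defines Cegrell's product.
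\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\noindent
Let $\Omega\subset\mathbb C^n$, $n\geq 1$, be a bounded hyperconvex domain. This means that $\Omega$ carries a negative plurisubharmonic (psh) function $\rho$ with $\{\rho<c\}\Subset\Omega$ for all $c<0$. We write $PSH^-(\Omega)$ for the cone of nonpositive psh functions on $\Omega$.

The Monge-Amp\`ere products of bounded psh functions, constructed by Bedford and Taylor \cite{BT82}, give no mass to pluripolar sets. Their extension to Cegrell's class $\mathcal E(\Omega)$ \cite{C04} may do so, and this mass grows with the singularities. More precisely, if $\varphi\geq\psi$, then replacing a factor $dd^c\varphi$ by $dd^c\psi$ cannot decrease the mass of a pluripolar set. This comparison is due to Demailly \cite{D93}, and was proved in $\mathcal E(\Omega)$ by \AA hag, Cegrell, Czy\.z and Pham \cite[Lemma 4.1]{ACCP09}. Do and Pham \cite{DP26a} showed that the inequality $\varphi\geq\psi$ can be relaxed as follows.

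\begin{definition}[{\cite[Definition 1.1]{DP26a}}]\label{def:order}
For $\varphi,\psi\in PSH^-(\Omega)$, the notation $\varphi\pc\psi$ (``$\varphi$ is less singular in capacity than $\psi$'') means that each subdomain $D\Subset\Omega$ satisfies
\begin{equation}\label{eq:hyp}
\liminf_{t\to+\infty}\, t^n\,\Capa\big(D\cap\{\varphi<\psi-t\}\big)=0.
\end{equation}
\end{definition}

The purpose of this note is to give a simpler proof of their comparison principle.

\begin{theorem}[{\cite[Theorem 1.2]{DP26a}}]\label{thm:main}
Suppose that $\varphi_j,\psi_j\in\mathcal E(\Omega)$ and $\varphi_j\pc\psi_j$ for $j=1,\dots,n$. If $E\subset\Omega$ is a pluripolar Borel set, then
$$
\int_E dd^c\varphi_1\wedge\cdots\wedge dd^c\varphi_n\leq\int_E dd^c\psi_1\wedge\cdots\wedge dd^c\psi_n.
$$
\end{theorem}

The proof in \cite{DP26a} is global. It first compares total masses for two functions in Cegrell's class $\mathcal F(\Omega)$. To localize, it takes from \cite[Lemma 4.3]{ACCP09} a potential for the restriction of $(dd^c\varphi)^n$ to a compact pluripolar set. This potential is controlled near $\partial\Omega$ by a further envelope and the capacity estimate of \cite[Proposition 3.4]{CKZ05}. Mixed products are then reached by polarization and Demailly's comparison. The later paper \cite[Section 2]{DP26b} gives more details for the unmixed case, along the same route.

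We replace these steps by one inequality between products of bounded functions, namely \eqref{eq:key} below, and take its weak limit. No envelope, integration by parts or earlier comparison principle is used. Since we change one factor at a time, we also do not need $\pc$ to be stable under sums. That property underlies the polarization in \cite{DP26a}, and it is not immediate from Definition~\ref{def:order}, because different pairs may attain the lower limit along different sequences.

Our argument builds on two earlier ideas. The first is Demailly's proof, as presented in \cite[Lemma 4.1]{ACCP09}, which lets $t\to+\infty$ in $\max((1-\epsilon)\varphi-t,\psi)$. The second is to truncate at a height proportional to $t$, so that the exceptional set costs a multiple of $t^n$ times its capacity. This was done by Dang, Do and Pham \cite{DDP25} on compact K\"ahler manifolds, and in \cite[Lemma 3.2]{DP26a}. We add two points. First, the mass of the truncated product on the set where no truncation takes place is dominated by one fixed measure that vanishes on pluripolar sets, so total masses need not be compared. Second, instead of scaling $\varphi$, we add to $\psi$ a small multiple of the sum of all the potentials in the product. This sum is very negative wherever any one factor is truncated, which lets us handle mixed products directly.

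Section 2 states the standard facts that we use, and Section 3 contains the proof. The other theorems of \cite{DP26a} are not reproved here.

\section{Preliminaries}

We begin with the definitions, which come from \cite{BT82,C04}.

\begin{definition}
The class $\mathcal E_0(\Omega)$ consists of the bounded functions $u\in PSH^-(\Omega)$ that tend to $0$ at $\partial\Omega$ and satisfy $\int_\Omega(dd^cu)^n<+\infty$. A function $u\in PSH^-(\Omega)$ lies in $\mathcal E(\Omega)$ if, near each point of $\Omega$, it is the limit of a decreasing sequence in $\mathcal E_0(\Omega)$ with uniformly bounded total Monge-Amp\`ere masses.
\end{definition}

\begin{definition}
The capacity of a Borel set $B\subset\Omega$ is
$$
\Capa(B)=\sup\Big\{\int_B(dd^cv)^n:\ v\in PSH^-(\Omega),\ v\geq-1\Big\}.
$$
\end{definition}

The class $\mathcal E(\Omega)$ is a convex cone. For $u_1,\dots,u_n\in\mathcal E(\Omega)$, the product $dd^cu_1\wedge\cdots\wedge dd^cu_n$ is a positive Radon measure. It is symmetric in the $u_j$, and is additive and positively homogeneous in each of them \cite{C04}. It is determined by the following property.

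\begin{proposition}[{\cite[Theorem 4.2]{C04}}]\label{prop:conv}
For $j=1,\dots,n$, let $(u_j^k)_k$ be a sequence of bounded functions in $PSH^-(\Omega)$ decreasing to $u_j\in\mathcal E(\Omega)$. Then
$$
dd^cu_1^k\wedge\cdots\wedge dd^cu_n^k\longrightarrow dd^cu_1\wedge\cdots\wedge dd^cu_n\quad\text{weakly on }\Omega.
$$
\end{proposition}

\noindent
Cegrell states this for $u_j^k\in\mathcal E_0(\Omega)$. To obtain the form above on a given $D\Subset\Omega$, fix a negative $\rho\in\mathcal E_0(\Omega)$ and replace $u_j^k$ by $\max(u_j^k,c_k\rho)\in\mathcal E_0(\Omega)$, where $c_k\nearrow+\infty$ so fast that nothing changes on $D$.

The remaining facts concern bounded functions only.

\begin{proposition}[\cite{BT82,BT87}]\label{prop:BT}
Let $v_1,\dots,v_n$ be psh functions on $\Omega$ with values in $[-s,0]$, where $s>0$, and let $\sigma=dd^cv_1\wedge\cdots\wedge dd^cv_n$.
\begin{itemize}
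\item[(i)] Let $O=\{f>h\}$, where $f$ and $h$ are psh on $\Omega$. If $v_1',\dots,v_n'$ are bounded psh functions with $v_j'=v_j$ on $O$ for all $j$, then $\ind_O\,dd^cv_1'\wedge\cdots\wedge dd^cv_n'=\ind_O\,\sigma$.
\item[(ii)] Every Borel set $B\subset\Omega$ satisfies $\sigma(B)\leq(ns)^n\,\Capa(B)$. In particular, $\sigma$ vanishes on pluripolar Borel sets.
\end{itemize}
\end{proposition}

\noindent
Part (i) is the usual mixed form of plurifine locality \cite[Corollary 4.3]{BT87}; see also \cite[Section 1.2]{BEGZ10}. Part (ii) holds because $\sigma\leq(dd^c(v_1+\cdots+v_n))^n$ and pluripolar sets have capacity zero \cite{BT82}.

\section{Proof of main results}

The following lemma changes a single factor, on a single open set.

\begin{lemma}\label{lem:one}
Let $\varphi,\psi,u_2,\dots,u_n\in\mathcal E(\Omega)$ and put $T=dd^cu_2\wedge\cdots\wedge dd^cu_n$ (with $T=1$ if $n=1$). If \eqref{eq:hyp} holds for an open set $D\subset\Omega$, then every pluripolar Borel set $E\subset D$ satisfies
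$$
\int_E dd^c\varphi\wedge T\leq\int_E dd^c\psi\wedge T.
$$
\end{lemma}

\begin{proof}
Let $g=\varphi+u_2+\cdots+u_n\in\mathcal E(\Omega)$. For $s>0$, put
$$
\varphi_s=\max(\varphi,-s),\qquad T_s=\bigwedge_{j=2}^n dd^c\max(u_j,-s),\qquad \mu_s=dd^c\varphi_s\wedge T_s.
$$
On $\{g>-s\}$, each of $\varphi,u_2,\dots,u_n$ exceeds $-s$. Hence $\mu_r=\mu_s$ on this set for all $r\geq s$, by Proposition~\ref{prop:BT}(i). The measures $\ind_{\{g>-s\}}\mu_s$ therefore increase with $s$ to a Borel measure $\nu$ (the non-pluripolar product of \cite{BT87,BEGZ10}). It vanishes on pluripolar Borel sets by Proposition~\ref{prop:BT}(ii). It is locally finite because $\mu_s\to dd^c\varphi\wedge T$ weakly, by Proposition~\ref{prop:conv}.

Fix $\epsilon>0$ and define
$$
A_s=\{\varphi<\psi-\epsilon s\},\qquad w_s=\max(\varphi_s-\epsilon s,\ \psi+3\epsilon g).
$$
The functions $w_s\in PSH^-(\Omega)$ are bounded, and they decrease to $\psi+3\epsilon g\in\mathcal E(\Omega)$ as $s\to+\infty$. At a point outside $\{g>-s\}\cup A_s$ we have
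$$
\psi+3\epsilon g\leq(\varphi+\epsilon s)-3\epsilon s<\varphi_s-\epsilon s,
$$
where the strict inequality holds at the poles too, since $\varphi_s$ is finite. Thus $\Omega$ is covered by the three sets
$$
\{g>-s\},\qquad A_s,\qquad \{\varphi_s-\epsilon s>\psi+3\epsilon g\}.
$$
On the first set, $\mu_s\leq\nu$. On the third, $w_s=\varphi_s-\epsilon s$, so $\mu_s=dd^cw_s\wedge T_s$ there by Proposition~\ref{prop:BT}(i). Consequently,
\begin{equation}\label{eq:key}
\mu_s\leq\nu+\ind_{A_s}\,\mu_s+dd^cw_s\wedge T_s\qquad\text{on }\Omega.
\end{equation}

By \eqref{eq:hyp} with $t=\epsilon s$ and Proposition~\ref{prop:BT}(ii), there is a sequence $s_k\nearrow+\infty$ such that
$$
\mu_{s_k}(D\cap A_{s_k})\leq (ns_k)^n\,\Capa(D\cap A_{s_k})\longrightarrow0.
$$
Integrate a nonnegative continuous function with compact support in $D$ against \eqref{eq:key}, and let $s=s_k\to+\infty$. Applying Proposition~\ref{prop:conv} to $\mu_{s_k}$ and to $dd^cw_{s_k}\wedge T_{s_k}$, we obtain the inequality of Radon measures
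$$
dd^c\varphi\wedge T\leq\nu+dd^c\psi\wedge T+3\epsilon\,dd^cg\wedge T\qquad\text{on }D.
$$
Neither $\nu$ nor $g$ depends on $\epsilon$, and $dd^cg\wedge T$ is locally finite. Letting $\epsilon\to0$ therefore gives
$$
dd^c\varphi\wedge T\leq\nu+dd^c\psi\wedge T\qquad\text{on }D.
$$
Since $\nu(E)=0$, the lemma follows.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm:main}:}

\begin{proof}
For $0\leq j\leq n$, put
$$
\sigma_j=dd^c\psi_1\wedge\cdots\wedge dd^c\psi_j\wedge dd^c\varphi_{j+1}\wedge\cdots\wedge dd^c\varphi_n.
$$
Let $D\Subset\Omega$ be a subdomain. For $1\leq j\leq n$, apply Lemma~\ref{lem:one} to the pair $(\varphi_j,\psi_j)$, with $T$ the product of the other $n-1$ factors of $\sigma_j$. This gives $\sigma_{j-1}(E\cap D)\leq\sigma_j(E\cap D)$. Hence $\sigma_0(E\cap D)\leq\sigma_n(E\cap D)$, and letting $D$ increase to $\Omega$ yields $\sigma_0(E)\leq\sigma_n(E)$.
\end{proof}

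\end{document}
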